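\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CT}{\operatorname{CT}}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.35}

\title{Constant term representations for all sporadic Ap\'ery-like sequences, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky showed that each of the 15 sporadic Ap\'ery-like sequences is the constant term sequence of a Laurent polynomial of a special shape. His proof depends on machine computations of differential operators and of lattice points in polytopes. We prove the full theorem with no machine computation. Twelve sequences need only the multinomial theorem. The other three need one substitution, one telescoping sum and one short induction. The Newton polytopes are handled together by a degree count.

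We also remove an exception from the theorem: the sequence $(\eta)$, too, has a representation whose Newton polytope has the origin as its only interior integral point.
\end{abstract}

\section{Introduction}
Ap\'ery's irrationality proofs for $\zeta(2)$ and $\zeta(3)$ \cite{apery} rest on two three-term recurrences which, unexpectedly, have solutions in integers. Very few recurrences of the same shape behave this way. Their integrality, and many congruences, can be explained by writing the $n$th term as $\CT(\Lambda^n)$, the constant term of the $n$th power of a Laurent polynomial $\Lambda$.

\subsection{Sporadic sequences}
The sporadic sequences were found by Zagier \cite{zagier}, Almkvist and Zudilin \cite{az} and Cooper \cite{cooper}. Each is the solution, with $u_{-1}=0$ and $u_0=1$, of one of the recurrences
\begin{align}
(n+1)^2u_{n+1}-(An^2+An+\lambda)u_n+Bn^2u_{n-1}&=0,\label{eq:rec2}\\
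(n+1)^3u_{n+1}-(2n+1)(an^2+an+b)u_n+n(cn^2+d)u_{n-1}&=0.\label{eq:rec3}
\end{align}
The associated differential equation has order $2$ for \eqref{eq:rec2} and order $3$ for \eqref{eq:rec3}. We call this number the order of the sequence. The table gives the parameters and, where we need them, the standard binomial sums \cite{zagier,az,avsz,cooper}.

\begin{center}
\begin{tabular}{c|c|l}
Name & $(A,B,\lambda)$ or $(a,b,c,d)$ & $u_n$\\ \hline
$\mathbf A$ & $(7,-8,2)$ & $\sum_k\binom nk^3$\\
$\mathbf B$ & $(9,27,3)$ & $\sum_k(-1)^k3^{n-3k}\frac{n!}{k!^3(n-3k)!}$\\
$\mathbf C$ & $(10,9,3)$ & $\sum_k\binom nk^2\binom{2k}k$\\
$\mathbf D$ & $(11,-1,3)$ & $\sum_k\binom nk^2\binom{n+k}k$\\
$\mathbf E$ & $(12,32,4)$ & $\sum_k4^{n-2k}\binom n{2k}\binom{2k}k^2$\\
$\mathbf F$ & $(17,72,6)$ & $\sum_k(-1)^k8^{n-k}\binom nk\sum_j\binom kj^3$\\ \hline
$(\delta)$ & $(7,3,81,0)$ & $\sum_k(-1)^k3^{n-3k}\frac{n!}{k!^3(n-3k)!}\binom{n+k}k$\\
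$(\eta)$ & $(11,5,125,0)$ & not used\\
$(\alpha)$ & $(10,4,64,0)$ & $\sum_k\binom nk^2\binom{2k}k\binom{2n-2k}{n-k}$\\
$(\epsilon)$ & $(12,4,16,0)$ & $\sum_k\binom nk^2\binom{2k}n^2$\\
$(\zeta)$ & $(9,3,-27,0)$ & $\sum_{k,l}\binom nk^2\binom nl\binom kl\binom{k+l}n$\\
$(\gamma)$ & $(17,5,1,0)$ & $\sum_k\binom nk^2\binom{n+k}k^2$\\ \hline
$s_7$ & $(13,4,-27,3)$ & $\sum_k\binom nk^2\binom{n+k}k\binom{2k}n$\\
$s_{10}$ & $(6,2,-64,4)$ & $\sum_k\binom nk^4$\\
$s_{18}$ & $(14,6,192,-12)$ & not used
\end{tabular}
\end{center}

\subsection{Main result}
We say that $\Lambda\in\ZZ[x_1^{\pm1},\dots,x_k^{\pm1}]$ \emph{represents} $\{u_n\}$ if $u_n=\CT(\Lambda^n)$ for all $n\ge0$. Consider three properties of $\Lambda$.
\begin{enumerate}
\item[(P1)] It is a product of Laurent polynomials whose coefficients lie in $\{-1,0,1\}$.
\item[(P2)] $x_1\cdots x_k\Lambda$ is a polynomial.
\item[(P3)] The origin is an interior point of its Newton polytope, and no other integral point is.
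\end{enumerate}
Our purpose is to give a simple proof of the following theorem of Gorodetsky \cite[Thm.~1.1]{gor}.

\begin{thm}\label{thm:main}
Every sporadic sequence of order $k$ is represented by some $\Lambda\in\ZZ[x_1^{\pm1},\dots,x_k^{\pm1}]$, which can be chosen as follows.
\begin{enumerate}
\item For the 13 sequences other than $\mathbf F$ and $(\eta)$, it satisfies {\rm(P1)}, {\rm(P2)} and {\rm(P3)}.
\item For $\mathbf F$, it satisfies {\rm(P2)} and {\rm(P3)}, while $\Lambda(x_1^2,x_2^2)$, which also represents $\mathbf F$, satisfies {\rm(P1)}.
\item For $(\eta)$, it satisfies {\rm(P1)} and {\rm(P2)}.
\end{enumerate}
\end{thm}

The proof takes three things from the literature: the 13 binomial sums above, Jacobi's change of variables formula, and Euler's beta integral. For $(\eta)$ and $s_{18}$ we verify the defining recurrence itself.

\subsection{Earlier work}
In \cite{gor} the polynomials are found by a computer search. Creative telescoping in two or three variables then identifies their constant terms. This takes two software packages and, for four of the sequences, special treatment of the input. The certificates are not printed. A third program checks the three-dimensional polytopes.

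The representations have since been applied to congruences \cite{straub,ao,pineda}, and \cite[App.~A]{pineda} prints certificates for the operators of $(\delta)$ and $(\zeta)$. We know of no other proof of the whole theorem. Most of the polynomials used below are already known, and we give their sources in \S\ref{sec:reps}. Our contribution to Theorem~\ref{thm:main} is the verification.

\section{Further results}
For $(\eta)$, property (P3) is left open in \cite{gor}. The resulting difficulty in proving congruences is discussed in \cite{straub2}. In \S\ref{sec:extra} we prove the following, which is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:extra}
Let $\Delta=(1+x)(1+y)(1+x+xy)/(xy)$. Then
\[
\frac z{xy}+11-2\Delta+\frac{xy}{z}\,(\Delta^2-11\Delta-1)
\]
represents $(\eta)$ and satisfies {\rm(P2)} and {\rm(P3)}.
\end{thm}

By a theorem of Samol and van Straten \cite{svs} (see also Mellit and Vlasenko \cite{mv}), a sequence represented by an integral Laurent polynomial with property (P3) satisfies the D3 congruences
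\[
u_{n+mp^s}\,u_{\lfloor n/p\rfloor}\equiv u_n\,u_{\lfloor (n+mp^s)/p\rfloor}\bmod p^s\qquad(p\text{ prime},\ s,m,n\ge0).
\]
These imply the Lucas congruences, which for the sporadic sequences are due to Malik and Straub \cite{ms}. Theorems~\ref{thm:main} and \ref{thm:extra} therefore give

\begin{cor}
All 15 sporadic sequences satisfy the D3 congruences.
\end{cor}

\section{Constant term representations for sporadic sequences}
\subsection{Review of coefficient extraction}
We write $[m]f$ for the coefficient of the monomial $m$ in $f$. Let $P_0,P_1,R_0,R_1$ be independent of $z$, and put $G=P_1R_0$ and $H=P_0R_1$. The binomial theorem gives
\begin{equation}\label{eq:two}
[z^n]\,(P_0+P_1z)^n(R_0+R_1z)^n=\sum_{k=0}^n\binom nk^2G^kH^{n-k}=[z^n]\,(1+z)^n(G+Hz)^n.
\end{equation}
The equality of the outer terms is an instance of a mutation in the sense of \cite{acgk}. Next, for $p,q,r,s$ independent of $x$ and $y$, the multinomial theorem gives
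\begin{equation}\label{eq:cubic}
[x^ny^n]\,(p+qx^3+ry^3+sxy)^n=\sum_{0\le k\le n/3}\frac{n!}{k!^3(n-3k)!}\,(pqr)^ks^{n-3k}.
\end{equation}
For $\mathbf F$ and $(\eta)$ we also use the following classical rule. For convergent series, as ours are, it is just a change of variables in Cauchy's integral.

\begin{lem}[Jacobi \cite{jacobi}; see also \cite{gessel}]\label{lem:jacobi}
For $1\le i\le k$ let $t_i=x_ig_i$, where $g_i\in\QQ[[x_1,\dots,x_k]]$ has nonzero constant term. Put $J=\det\bigl(\frac{x_j}{t_i}\frac{\partial t_i}{\partial x_j}\bigr)$. If $f$ is a power series in $k$ variables divided by a monomial, then
\[
\CT_t f(t)=\CT_x\bigl(f(t(x))\,J\bigr).
\]
\end{lem}

\subsection{The representations}\label{sec:reps}
Put
\[
X=1+x,\qquad Y=1+y,\qquad L=1+x+y,\qquad Q=1+x^2+y^2-x-y-xy,
\]
so that $LQ=1+x^3+y^3-3xy$. A bar denotes the substitution $y\mapsto-y$. Put also
\begin{gather*}
\ell_1=xy+zx-yz,\qquad \ell_2=yz+xy-zx,\qquad \ell_3=zx+yz-xy,\\
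\varphi_1=1+x-\ell_1,\qquad \varphi_2=1+y-\ell_2,\qquad \varphi_3=1+z-\ell_3.
\end{gather*}

\begin{proposition}\label{prop:rep}
Each sporadic sequence is represented by $\Lambda=N/\Pi$, where $N$ is listed below and $\Pi$ is the product of the variables occurring in $N$.
\begin{center}
\begin{tabular}{c|l||c|l}
 & $N$ & & $N$\\ \hline
$\mathbf A$ & $X(1+z)(1+xz)$ & $(\alpha)$ & $(X+xYz)(Y+yXz)$\\
$\mathbf B$ & $-LQ$ & $(\epsilon)$ & $(1+XYz)(XY+z)$\\
$\mathbf C$ & $(1+Xz)(X+xz)$ & $(\zeta)$ & $Y(1+Xz)(L+yz)$\\
$\mathbf D$ & $X(1+z)(X+xz)$ & $(\gamma)$ & $XY(1+z)(XY+xyz)$\\
$\mathbf E$ & $(x+y+1-xy)(x+y-1+xy)$ & $s_7$ & $Y(1+Xz)(XY+yz)$\\
$\mathbf F$ & $-L\bigl((1-x-y)^2-4xy\bigr)$ & $s_{10}$ & $XY(1+z)(1+xyz)$\\
$(\delta)$ & $-(L+z)(1+Qz)$ & $s_{18}$ & $(-Q+\bar Lz)(\bar Q+Lz)$\\
$(\eta)$ & $-\varphi_1\varphi_2\varphi_3$ & &
\end{tabular}
\end{center}
\end{proposition}

The entries for $\mathbf B$, $\mathbf E$, $\mathbf F$, $(\eta)$ and $s_{10}$ are taken from \cite{gor}, the first going back to Verrill \cite{verrill}. Up to monomial substitutions, those for $\mathbf A$, $\mathbf C$, $\mathbf D$, $(\alpha)$ and $s_{18}$ also appear in \cite{gor}, which gives earlier sources for the first four. The entry for $(\gamma)$ comes from a diagonal found by Coserea (see \cite[\S3.3]{gor}). Those for $(\delta)$, $(\epsilon)$, $(\zeta)$ and $s_7$ differ from the ones in \cite{gor}. They are built from the binomial sums by the usual method of coefficients (cf.\ \cite{bls}), so that \eqref{eq:two} applies.

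\subsection{Proof of Proposition~\ref{prop:rep}}
In each case we must show that $[\Pi^n]N^n=u_n$. The case of $(\eta)$ is treated in \S\ref{sec:eta}.

\paragraph{The nine sums involving $\binom nk^2$.}
Here $N=K(P_0+P_1z)(R_0+R_1z)$ with $K$ independent of $z$. By \eqref{eq:two} we have $[\Pi^n]N^n=\sum_k\binom nk^2w_k$, where $w_k$ is the coefficient of $(\Pi/z)^n$ in $K^nG^kH^{n-k}$. The binomial theorem gives the last column below. For $(\zeta)$, first expand $L^k=\sum_l\binom klX^ly^{k-l}$.
\begin{center}
\begin{tabular}{c|ccc|l}
 & $K$ & $G$ & $H$ & $w_k$\\ \hline
$\mathbf A$ & $X$ & $1$ & $x$ & $\binom nk$\\
$\mathbf C$ & $1$ & $X^2$ & $x$ & $\binom{2k}k$\\
$\mathbf D$ & $X$ & $X$ & $x$ & $\binom{n+k}k$\\
$(\alpha)$ & $1$ & $xY^2$ & $yX^2$ & $\binom{2k}k\binom{2n-2k}{n-k}$\\
$(\epsilon)$ & $1$ & $X^2Y^2$ & $1$ & $\binom{2k}n^2$\\
$(\zeta)$ & $Y$ & $XL$ & $y$ & $\sum_l\binom nl\binom kl\binom{k+l}n$\\
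$(\gamma)$ & $XY$ & $XY$ & $xy$ & $\binom{n+k}k^2$\\
$s_7$ & $Y$ & $X^2Y$ & $y$ & $\binom{n+k}k\binom{2k}n$\\
$s_{10}$ & $XY$ & $1$ & $xy$ & $\binom nk^2$
\end{tabular}
\end{center}
In each row we obtain the required sum.

\paragraph{Sequences $\mathbf E$, $\mathbf B$ and $(\delta)$.}
For $\mathbf E$ we have $\Lambda=4-(x-x^{-1})(y-y^{-1})$, and the binomial theorem gives the required sum. For $\mathbf B$, take $p=q=r=-1$ and $s=3$ in \eqref{eq:cubic}. For $(\delta)$, identity \eqref{eq:two} lets us replace $N$ by $(1+z)(-1-LQz)$. Apply \eqref{eq:cubic} to the second factor, with $p=-1-z$, $q=r=-z$ and $s=3z$. The result is the sum for $\mathbf B$ with its $k$th term multiplied by
\[
[z^n]\,z^{n-k}(1+z)^{n+k}=\binom{n+k}k,
\]
which is the sum for $(\delta)$.

\paragraph{Sequence $\mathbf F$.}
We have $\Lambda=8-\Phi$, where
\[
\Phi=\frac{(1+x-y)(1-x+y)(1-x-y)}{xy}.
\]
So it is enough to prove that $\CT(\Phi^k)=\sum_j\binom kj^3$. Substitute
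\[
x=\frac{r(1-s^2)}{1-r^2s^2},\qquad y=\frac{s(1-r^2)}{1-r^2s^2},\qquad\text{so that}\qquad x\pm y=\frac{r\pm s}{1\pm rs}.
\]
The three linear factors of $\Phi$ become
\[
\frac{(1+r)(1-s)}{1-rs},\qquad\frac{(1-r)(1+s)}{1-rs},\qquad\frac{(1-r)(1-s)}{1+rs},
\]
and hence $\Phi=(1-r)(1-s)(1+rs)/(rs)$. With $h(t)=(1+t^2)/(1-t^2)$, the determinant in Lemma~\ref{lem:jacobi} is
\[
J=\begin{vmatrix}h(rs)&h(rs)-h(s)\\ h(rs)-h(r)&h(rs)\end{vmatrix}=h(rs)\bigl(h(r)+h(s)\bigr)-h(r)h(s)=1.
\]
Thus $\CT(\Phi^k)=[r^ks^k](1-r)^k(1-s)^k(1+rs)^k=\sum_j\binom kj^3$.

\paragraph{Sequence $s_{18}$.}
By \eqref{eq:two} we may replace $N$ by $(1+z)(\bar L\bar Q-LQz)$. Apply \eqref{eq:cubic} to the second factor, with $p=q=1-z$, $r=-1-z$ and $s=3(1+z)$. On setting $z=e^{2i\theta}$, the beta integral gives
\[
(-1)^k[z^n](1-z)^{2k}(1+z)^{2n-2k}=\frac{4^n}\pi\int_0^\pi\sin^{2k}\theta\cos^{2n-2k}\theta\,d\theta=\frac{(2k)!\,(2n-2k)!}{k!\,(n-k)!\,n!}.
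\]
Therefore
\[
[\Pi^n]N^n=\sum_{k\ge0}T_{n,k},\qquad T_{n,k}=\frac{3^{n-3k}(2k)!\,(2n-2k)!}{k!^4\,(n-k)!\,(n-3k)!},
\]
where $T_{n,k}=0$ for $3k>n$. (This sum corresponds to a generating function recorded by van Hoeij \cite{oeis}.) Its first two values are $1$ and $6$, as required. For $n\ge1$, recurrence \eqref{eq:rec3} follows by summing the identity
\begin{equation}\label{eq:tel}
(n+1)^3T_{n+1,k}-2(2n+1)(7n^2+7n+3)T_{n,k}+12n(16n^2-1)T_{n-1,k}=54(4n+1)\bigl(k^3S_k-(k+1)^3S_{k+1}\bigr)
\end{equation}
over $0\le k\le(n+1)/3$, where $S_k=T_{n+1,k}/(6(2n-2k+1))$.

To check \eqref{eq:tel}, put $m=n+1-3k$ and $\nu=2n-2k-1$. Dividing $T_{n+1,k}$, $T_{n,k}$, $T_{n-1,k}$ and $(k+1)^3S_{k+1}$ by $S_k$ gives, in this order,
\[
2(4n+1+2m),\qquad m,\qquad\frac{m(m-1)}{6\nu},\qquad\frac{(2k+1)m(m-1)(m-2)}{27\nu}.
\]
The two terms with denominator $\nu$ combine, because $n(4n-1)+(2k+1)(m-2)=\nu(3n+2-m)$. What is left of \eqref{eq:tel} is
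\[
(n+1)^3(4n+1+2m)-(2n+1)(7n^2+7n+3)m+(4n+1)m(m-1)(3n+2-m)=(4n+1)(n+1-m)^3,
\]
which follows by comparing the coefficients of $1$, $m$, $m^2$ and $m^3$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\Lambda$ from Proposition~\ref{prop:rep}. Its number of variables is the order $k$ of the sequence, and (P2) holds by construction. Except for $\mathbf F$, the displayed factorization shows that (P1) holds. For $\mathbf F$ we have
\[
N(x^2,y^2)=-(1+x^2+y^2)(1+x+y)(1+x-y)(1-x+y)(1-x-y).
\]
It remains to prove (P3) for the 14 sequences other than $(\eta)$. Let $\mathcal P$ be the Newton polytope of $\Lambda$.

\emph{No nonzero integral point is interior.} For $\mathbf B$, $\mathbf F$, $(\delta)$ and $s_{18}$, the total degree of $N$ is $k+1$. So $\mathcal P$ lies in the simplex $\{v:v_i\ge-1,\ \sum v_i\le1\}$. In the other ten cases $N$ has degree $2$ in each variable, so $\mathcal P$ lies in the cube $[-1,1]^k$. Neither the simplex nor the cube has a nonzero interior integral point.

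\emph{The origin is interior.} It is interior to the simplex whose vertices are $(-1,\dots,-1)$ and the $k$ unit vectors, so we show that $\mathcal P$ contains these points. The Newton polytope of a product is the Minkowski sum of those of the factors. It is therefore enough to write $1$ and each $x_i\Pi$ as a product of monomials, one taken from each factor of $N$.

Every factor contains the monomial $1$. For $\mathbf A$, $\mathbf B$, $\mathbf D$, $\mathbf E$, $\mathbf F$, $(\delta)$, $(\epsilon)$, $(\gamma)$ and $s_{10}$, one factor contains $\Pi$, and each $x_i$ is a monomial of some other factor. In the five remaining cases use the products
\[
\begin{aligned}
\mathbf C&:\ xz\cdot x,\ \ z\cdot xz; &\qquad (\zeta),\,s_7&:\ y\cdot xz\cdot x,\ \ y\cdot xz\cdot y,\ \ 1\cdot xz\cdot yz;\\
(\alpha)&:\ x\cdot xyz,\ \ xyz\cdot y,\ \ xz\cdot yz; &\qquad s_{18}&:\ xy\cdot xz,\ \ xy\cdot yz,\ \ xz\cdot yz.
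\end{aligned}
\]
This proves (P3). \qed

\section{Proof of Proposition~\ref{prop:rep} for $(\eta)$}\label{sec:eta}
The idea is to give the three factors independent exponents. Put
\[
M_{i,j,k}=[x^iy^jz^k]\,\varphi_1^i\varphi_2^j\varphi_3^k\qquad(i,j,k\ge0),
\]
and let $M_{i,j,k}=0$ if an index is negative. We must show that $(-1)^nM_{n,n,n}$ is the sequence $(\eta)$.

\subsection{Auxiliary results}
Lagrange inversion, in the form of Lemma~\ref{lem:jacobi}, gives the generating function of these numbers in closed form.

\begin{lem}\label{lem:W}
Let $g_{ij}=1-t_i-t_j+5t_it_j$ and $W=(g_{12}g_{13}g_{23})^{-1/2}$. Then $M_{i,j,k}=[t_1^it_2^jt_3^k]W$. In particular, $M_{i,j,k}$ is symmetric in its indices.
\end{lem}

\begin{proof}
Write $(x_1,x_2,x_3)=(x,y,z)$, substitute $t_i=x_i/\varphi_i$, and put $\rho_i=1+\ell_i$. Since $\ell_1+\ell_2=2xy$,
\[
\varphi_1\varphi_2\,g_{12}=(\varphi_1-x)(\varphi_2-y)+4xy=(1-\ell_1)(1-\ell_2)+2(\ell_1+\ell_2)=\rho_1\rho_2.
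\]
The other two pairs behave in the same way, so $W=\varphi_1\varphi_2\varphi_3/(\rho_1\rho_2\rho_3)$. The determinant in Lemma~\ref{lem:jacobi} is $J=\det E/(\varphi_1\varphi_2\varphi_3)$, where
\[
E=\Bigl(\delta_{ij}\varphi_i-x_j\frac{\partial\varphi_i}{\partial x_j}\Bigr)=
\begin{pmatrix}1+yz&xy-yz&zx-yz\\ xy-zx&1+zx&yz-zx\\ zx-xy&yz-xy&1+xy\end{pmatrix}.
\]
Adding the rows of $E$ in pairs, we find
\[
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}E=\begin{pmatrix}0&\rho_3&\rho_2\\ \rho_3&0&\rho_1\\ \rho_2&\rho_1&0\end{pmatrix}.
\]
Hence $\det E=\rho_1\rho_2\rho_3$, that is, $WJ=1$. Now apply Lemma~\ref{lem:jacobi} to $f=W/(t_1^it_2^jt_3^k)$.
\end{proof}

Two first-order differential equations for $W$ give recurrences of Legendre type.

\begin{lem}
Write $W=\sum_{i\ge0}W_i(t_2,t_3)\,t_1^i$ and $W_{-1}=0$. For $i,j,k\ge0$,
\begin{gather}
\sum_{\mathrm{cyc}}\bigl((i+1)M_{i+1,j,k}-(2i+1)M_{i,j,k}+5iM_{i-1,j,k}\bigr)=0,\label{eq:I}\\
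(i+1)(1-t_2)(1-t_3)W_{i+1}-(2i+1)(1-3t_2-3t_3+5t_2t_3)W_i+i(1-5t_2)(1-5t_3)W_{i-1}=0,\label{eq:II}
\end{gather}
where the sum runs over the three cyclic shifts of $(i,j,k)$.
\end{lem}

\begin{proof}
The derivation $\partial=\sum_i(1-2t_i+5t_i^2)\,\partial/\partial t_i$ satisfies $\partial g_{ij}=(5t_i+5t_j-2)g_{ij}$. Hence $\partial W+\sum_i(5t_i-1)W=0$, and comparing coefficients gives \eqref{eq:I}. Next, put
\[
g=g_{12}g_{13}=(1-t_2)(1-t_3)-2(1-3t_2-3t_3+5t_2t_3)\,t_1+(1-5t_2)(1-5t_3)\,t_1^2.
\]
As $g_{23}$ does not involve $t_1$, we have $g\,\partial W/\partial t_1+\frac12W\,\partial g/\partial t_1=0$. The coefficient of $t_1^i$ is \eqref{eq:II}.
\end{proof}

\subsection{Conclusion of proof}
We need only six kinds of coefficients, all close to the diagonal:
\[
\begin{aligned}
a_n&=M_{n,n,n},& b_n&=M_{n+1,n,n},& c_n&=M_{n,n,n-1},\\
d_n&=M_{n+1,n,n-1},& e_n&=M_{n+1,n-1,n-1},& f_n&=M_{n+1,n+1,n-1}.
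\end{aligned}
\]
Clearly $a_0=b_0=1$. Let $n\ge1$. Relation \eqref{eq:I} at $(n,n,n)$, $(n,n-1,n-1)$ and $(n,n,n-1)$ reads
\begin{gather}
(n+1)b_n-(2n+1)a_n+5nc_n=0,\label{eq:1}\\
(n+1)e_n+2nc_n-(6n-1)b_{n-1}+5na_{n-1}+10(n-1)d_{n-1}=0,\label{eq:2}\\
2(n+1)d_n+na_n-(6n+1)c_n+10nb_{n-1}+5(n-1)f_{n-1}=0.\label{eq:3}
\end{gather}
The coefficient of $t_2^jt_3^k$ in \eqref{eq:II}, for $(i,j,k)=(n,n,n)$, $(n-1,n,n)$ and $(n,n+1,n)$, gives
\begin{gather}
(n+1)(b_n-2d_n+e_n)-(2n+1)(a_n-6c_n+5b_{n-1})+n(c_n-10b_{n-1}+25a_{n-1})=0,\label{eq:4}\\
n(a_n-2c_n+b_{n-1})-(2n-1)(c_n-6b_{n-1}+5a_{n-1})+(n-1)(f_{n-1}-10d_{n-1}+25c_{n-1})=0,\label{eq:5}\\
(n+1)(c_{n+1}-b_n-f_n+d_n)-(2n+1)(b_n-3a_n-3d_n+5c_n)+n(d_n-5c_n-5e_n+25b_{n-1})=0.\label{eq:6}
\end{gather}
We claim that
\begin{equation}\label{eq:claim}
a_n=b_n=5c_n,\qquad d_n=3c_n\qquad(n\ge1),
\end{equation}
and argue by induction. In \eqref{eq:2}--\eqref{eq:5} we may replace $b_{n-1}$, $c_{n-1}$, $d_{n-1}$ by $a_{n-1}$, $\frac15a_{n-1}$, $\frac35a_{n-1}$. This is also valid for $n=1$, since $b_0=a_0$ and the other two occur only with the factor $n-1$. Then \eqref{eq:2} and \eqref{eq:5} become
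\begin{equation}\label{eq:ef}
(n+1)e_n=-2nc_n-5(n-1)a_{n-1},\qquad (n-1)f_{n-1}=(4n-1)c_n-na_n-2na_{n-1}.
\end{equation}
Insert the first of these into \eqref{eq:4} and subtract \eqref{eq:1}. Insert the second into \eqref{eq:3}. In both cases $a_{n-1}$ cancels, leaving
\[
d_n=3c_n,\qquad (n+1)d_n=2na_n-(7n-3)c_n.
\]
So $a_n=5c_n$, and \eqref{eq:1} gives $b_n=a_n$. This proves \eqref{eq:claim}, and with it \eqref{eq:ef}, for all $n\ge1$.

By \eqref{eq:claim}, relation \eqref{eq:6} simplifies to
\begin{equation}\label{eq:last}
(n+1)(c_{n+1}-f_n)+12(2n+1)c_n+5n(5a_{n-1}-e_n)=0.
\end{equation}
From \eqref{eq:ef}, taken at $n+1$ and at $n$, we get
\[
n(c_{n+1}-f_n)=2(n+1)(c_{n+1}+a_n),\qquad (n+1)(5a_{n-1}-e_n)=2n(c_n+5a_{n-1}).
\]
Multiplying \eqref{eq:last} by $5n(n+1)/2$ therefore yields
\[
(n+1)^3(a_{n+1}+5a_n)+6n(n+1)(2n+1)a_n+5n^3(a_n+25a_{n-1})=0,
\]
that is,
\[
(n+1)^3a_{n+1}+(2n+1)(11n^2+11n+5)a_n+125n^3a_{n-1}=0\qquad(n\ge1).
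\]
Finally, the second formula in \eqref{eq:ef} at $n=1$ gives $c_1=-1$, so $a_1=-5$. Hence $(-1)^na_n$ has the recurrence and the initial values of $(\eta)$. \qed

\section{Proof of Theorem~\ref{thm:extra}}\label{sec:extra}
The argument is a constant term version of the correspondence between $\mathbf D$ and $(\eta)$ found by Almkvist, van Straten and Zudilin \cite{avsz}. It resembles the Legendre transform by which Schmidt \cite{schmidt} and Strehl \cite{strehl} pass from $\mathbf A$ to $(\gamma)$.

Property (P2) is clear, since $xy\Delta$ is a polynomial. The unimodular substitution $z\mapsto xyz$ affects neither constant terms nor (P3), so we may work with
\[
\Lambda=z+11-2\Delta+q(\Delta)/z,\qquad q(s)=s^2-11s-1.
\]
Note that $\Delta$ is our polynomial for $\mathbf D$. Let $\mathcal P$ be its Newton polygon. The Newton polytope of $\Lambda$ is the pyramid with apex $(0,0,1)$ and base $2\mathcal P\times\{-1\}$. Its interior integral points lie at height $0$, where the cross-section is $\mathcal P$. Thus $\Lambda$ inherits (P3) from $\Delta$.

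Put $p_n(s)=\CT_z(z+11-2s+q(s)/z)^n$ and $p_{-1}=0$. Then $\sum_np_nt^n=(1-2(11-2s)t+125t^2)^{-1/2}$, so the $p_n$ are rescaled Legendre polynomials. The standard identities for those take the form
\begin{gather*}
(qp_n')'=n(n+1)p_n,\qquad 2(2n+1)\,qp_n'=-n(n+1)(p_{n+1}-125p_{n-1}),\\
2(2n+1)\,sp_n=11(2n+1)p_n-(n+1)p_{n+1}-125np_{n-1}.
\end{gather*}
Let $\mathcal Lf=(sqf')'+(s-3)f$. Then
\[
\mathcal Ls^n=(n+1)^2s^{n+1}-(11n^2+11n+3)s^n-n^2s^{n-1}.
\]
So the recurrence of $\mathbf D$ says that $\CT\bigl((\mathcal Lf)(\Delta)\bigr)=0$ for every polynomial $f$. The first Legendre identity gives $\mathcal Lp_n=(n^2+n+1)sp_n+qp_n'-3p_n$, and the other two turn this into
\[
-2(2n+1)\,\mathcal Lp_n=(n+1)^3p_{n+1}-(2n+1)(11n^2+11n+5)p_n+125n^3p_{n-1}.
\]
Set $s=\Delta$ and take constant terms. We find that $\CT(\Lambda^n)=\CT(p_n(\Delta))$ satisfies the recurrence of $(\eta)$ for all $n\ge0$, and its value at $n=0$ is $1$. \qed

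\section{Future directions}
\begin{enumerate}
\item Our two polynomials for $(\eta)$ are different. Does a single polynomial in three variables represent $(\eta)$ and satisfy (P1), (P2) and (P3)?
\item The induction in \S\ref{sec:eta} closes because of the relations \eqref{eq:claim}. Do they have a combinatorial explanation?
\end{enumerate}

\end{document}
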